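# No algorithm decides translation equivalence of finite sets in free groups of large rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call two finite subsets of a free group $F_n$ translation equivalent if, after any automorphism is applied, their longest elements have the same cyclic length. For one-element sets this is the notion of Kapovich, Levitt, Schupp and Shpilrain, which Lee showed to be decidable in $F_2$. We prove that it is undecidable for every sufficiently large fixed $n$, even for sets of bounded cardinality. It is also undecidable whether some automorphism gives all elements of a finite set the same cyclic length. Both results remain true with Outer space in place of the automorphism group. For automorphisms of $F_2$, both problems are decidable.

## 1. Introduction

Let $F_n$ be a free group of rank $n\ge 2$ with a fixed basis. We write $|w|$ for the length of the reduced word representing $w\in F_n$, and $\|w\|$ for the *cyclic length* of $w$, the least length of a conjugate of $w$.

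**Definition 1.1.** Finite nonempty sets $U,V\subset F_n$ are *translation equivalent* if
$$\max_{u\in U}\|\phi(u)\|=\max_{v\in V}\|\phi(v)\|$$
for every automorphism $\phi$ of $F_n$.

For one-element sets this notion is due to Kapovich, Levitt, Schupp and Shpilrain [7]. They showed that it amounts to equality of translation lengths throughout Outer space, the space of minimal free actions of $F_n$ on metric simplicial trees [6]. They also asked for an algorithm deciding it [7, Problem 8.1]. Lee [8] found one in rank two: it suffices to test chains of at most $2\|u\|+3$ Whitehead automorphisms. See [11] for a recent survey.

The question was prompted by its analogue for hyperbolic surfaces, where decidability is a general phenomenon. Teichmüller space is semialgebraic in trace coordinates, so Tarski's theorem decides whether any Boolean combination of comparisons between lengths of given curves can be satisfied. The purpose of this paper is to prove that no such general procedure exists for free groups.

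**Theorem 1.2.** *There are integers $n_0$ and $k$ such that, for each $n\ge n_0$, no algorithm decides whether two given subsets of $F_n$, each with at most $k$ elements, are translation equivalent.*

The existential counterpart of translation equivalence is also undecidable.

**Theorem 1.3.** *For the same $n_0$ and $k$ and each $n\ge n_0$, no algorithm decides whether, for a given set $W\subset F_n$ with at most $k$ elements, some automorphism $\phi$ makes all the numbers $\|\phi(w)\|$, $w\in W$, equal.*

The proof also gives both theorems when automorphisms and cyclic lengths are replaced by points of Outer space, or by arbitrary free actions on $\mathbb R$-trees, and their translation lengths. In particular, one cannot compute which orderings of a finite set by length occur in Outer space. Nor does Lee's bound have a computable analogue: no computable function bounds the number of Whitehead automorphisms needed to distinguish two inequivalent sets.

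Some condition on the rank is necessary, since Lee's theorem extends as follows.

**Theorem 1.4.** *There is an algorithm which, given $w_1,\dots,w_r\in F_2$ and a formula $\Phi$ of Presburger arithmetic, decides whether $\Phi(\|\phi(w_1)\|,\dots,\|\phi(w_r)\|)$ holds for some automorphism $\phi$ of $F_2$. In particular, the problems in Theorems 1.2 and 1.3 are decidable in $F_2$.*

We do not estimate $n_0$, and we leave the ranks $3\le n<n_0$ open. Our results say nothing about one-element sets in rank at least three.

The closest earlier work concerns word equations with length constraints (see [4]), which were recently shown to be undecidable [12]. We do not use that result, and we claim no priority for the idea of extracting arithmetic from lengths of words. Two features separate our problem from it.

- The unknown is an automorphism, so no equation can be imposed on the images of the generators. Even commutation, which is the usual way of expressing divisibility, is unavailable.
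- In Outer space the lengths are real, and failure of translation equivalence is an open, scale-invariant condition. The integers themselves must therefore be constructed, in a way that tolerates errors.

Both difficulties are overcome with the configuration of three axes sharing a long segment. If this segment is nearly half as long as the sum of the three translation lengths, the vector of these lengths is close to a fractal set, a projective copy of the Rauzy gasket [2]. Lemmas 2.3 and 2.4 express this. They adapt to trees and automorphisms the three-period Fine–Wilf theorem of Castelli, Mignosi and Restivo [3], whose extremal words are those of Arnoux and Rauzy [1].

Near a rational point the gasket detects divisibility (Lemma 2.5). Near the Tribonacci point, finitely many linear images of it detect the inequality $y\delta^2\le x^3$ up to a constant (Lemma 2.6). This inequality keeps the errors small. It also yields squaring from divisibility, by a device familiar from work on Hilbert's tenth problem.

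## 2. Preliminary Lemmas

In Lemmas 2.1–2.3, a free group $F$ acts freely by isometries on an $\mathbb R$-tree $(T,d)$. Each $g\ne1$ has an axis $A_g$ and a translation length $\|g\|_T>0$, and we put $\|1\|_T=0$. We use the following elementary facts (cf. [5]).

- **(T1)** For $g\neq 1$ and $p\in T$, $d(p,gp)=\|g\|_T+2d(p,A_g)$.
- **(T2)** If $A_g\cap A_h=\emptyset$, then $\|gh\|_T=\|g\|_T+\|h\|_T+2d(A_g,A_h)$.
- **(T3)** If $g$ translates a nondegenerate segment of a line by $q>0$ along that line, then $\|g\|_T=q$, and $A_g$ contains the segment and its image.
- **(T4)** If both endpoints of a segment are within $r$ of a line, then the segment shortened by $r$ at each end lies on the line.

**Lemma 2.1.** *If $g$ and $h$ do not commute, then $A_g\cap A_h$ contains no segment of length $\|g\|_T+\|h\|_T$.*

*Proof.* Suppose that it does. After inverting $h$ if necessary, $g$ and $h$ translate this segment in the same direction. Then $gh$ and $hg$ both send its initial point to its terminal point, contrary to freeness. ∎

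Given a base point $o\in T$, write $|g|_o=d(o,go)$. The next lemma, a standard ping-pong argument, recovers sums of such distances from translation lengths.

**Lemma 2.2.** *Let $z_1,z_2,z_3\in F$ freely generate a subgroup of rank three, and put $\varepsilon=\max_{i,j}\|z_iz_j\|_T$. There is a point $o$ with $|z_i|_o\le\varepsilon$ for all $i$. For this point and any $g_1,\dots,g_M\in F$, there are $s_1,\dots,s_M\in\{z_1,z_2,z_3\}$ such that*
$$\|g_1s_1\cdots g_Ms_M\|_T\ge\sum_{i=1}^M|g_i|_o-17M\varepsilon .$$

*Proof.* Since $2\|z_i\|_T\le\varepsilon$, the set $\{p:d(p,z_ip)\le\varepsilon\}$ is the closed neighborhood of $A_{z_i}$ of radius $(\varepsilon-\|z_i\|_T)/2$. By (T2), these three subtrees meet pairwise. Hence they have a common point $o$.

Let $(a\cdot b)$ denote the length of $[o,a]\cap[o,b]$. We claim that for any $a,b\in T$ some $s\in\{z_1,z_2,z_3\}$ satisfies $(a\cdot sb)\le7\varepsilon$.

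Suppose not, and let $I$ be the part of $[o,a]$ at distance between $\varepsilon$ and $7\varepsilon$ from $o$. Then $I\subset[z_io,z_ib]$ for each $i$. For $p\in I$, the point $z_i^{-1}p$ lies on $[o,b]$, and its distance from $o$ is within $\varepsilon$ of $d(o,p)$. Thus $g=z_1z_2^{-1}$ and $h=z_1z_3^{-1}$ move every point of $I$ by at most $2\varepsilon$. By (T1) and (T4), their translation lengths are at most $2\varepsilon$ and their axes share a segment of length $4\varepsilon$. This contradicts Lemma 2.1 and proves the claim.

For any $g,h\in F$, apply the claim to $a=g^{-1}o$ and $b=ho$. We obtain $s$ with
$$|gsh|_o=|g|_o+|sh|_o-2(g^{-1}o\cdot sho)\ge|g|_o+|h|_o-15\varepsilon.\tag{2.1}$$
Next apply it to $a=g^{-1}o$ and $b=go$, and put $f=sg$ for the resulting $s$. Since $d(f^{-1}o,g^{-1}o)\le\varepsilon$, we have $(f^{-1}o\cdot fo)\le8\varepsilon$. By (T1),
$$\|gs\|_T=\|f\|_T=|f^2|_o-|f|_o=|f|_o-2(f^{-1}o\cdot fo)\ge|g|_o-17\varepsilon.\tag{2.2}$$
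Use (2.1) $M-1$ times and then (2.2). ∎

For $\mathbf v=(v_1,v_2,v_3)$ put $|\mathbf v|=v_1+v_2+v_3$. Inequalities such as $\mathbf v\ge0$ are meant coordinatewise. Let $\mathcal M$ be the monoid generated by the permutations of coordinates and the linear map
$$E(p,q,r)=(p,\,p+q,\,p+r).$$
For $e\ge0$, we say that

- $\mathbf v$ is *$e$-reducible* if $\mathbf v=M\mathbf v'$ for some $M\in\mathcal M$ and some positive integer vector $\mathbf v'$ with $|\mathbf v'|\le e$;
- $\mathbf v$ is *$e$-balanced* if, whenever $\mathbf v=M\mathbf v'$ with $M\in\mathcal M$ and $\mathbf v'\ge0$, each coordinate of $\mathbf v'$ is at most $e$ plus the sum of the other two.

**Lemma 2.3.** *Let $g_1,g_2,g_3\in F$ freely generate a subgroup of rank three, let $\mathbf v$ be the vector of their translation lengths, and let $e\ge0$. Suppose that either $|\mathbf v|\le e$, or the three axes share a segment of length $L$ with $|\mathbf v|\le2L+e$. Then $\mathbf v$ is $e$-balanced.*

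*Proof.* Call a nonnegative vector $\mathbf v$ *good* if $|\mathbf v|\le e$, or if it is the vector of translation lengths of a triple satisfying the second hypothesis. Permutations preserve goodness. A good vector satisfies $v_3\le v_1+v_2+e$, because in the second case $L<v_1+v_2$ by Lemma 2.1. It therefore suffices to show that if $\mathbf v'=(p,q,r)\ge0$ and $\mathbf v=E\mathbf v'$ is good, then $\mathbf v'$ is good.

We have $|\mathbf v'|=|\mathbf v|-2p$. So $|\mathbf v'|\le e$ if $|\mathbf v|\le e$ or $L\le p$. Assume that we are in the second case with $L>p$. Identify the common segment with $[0,L]$, and invert some $g_i$ if necessary so that all three translate in the positive direction.

Extend this coordinate to $A_{g_2}$. For $s\in[-q,L-p-q]$ we have $g_2s=s+p+q\in[p,L]$, and hence $g_1^{-1}g_2s=s+q$. Freeness gives $q>0$. By (T3), $g_1^{-1}g_2$ has translation length $q$ and its axis contains $[0,L-p]$. The same argument applies to $g_1^{-1}g_3$. Since $|\mathbf v'|\le2(L-p)+e$, the triple $g_1,\,g_1^{-1}g_2,\,g_1^{-1}g_3$ shows that $\mathbf v'$ is good. ∎

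**Lemma 2.4.** *If $\mathbf v$ is $e$-reducible, then the free group with basis $g_1,g_2,g_3,h,t$ has an automorphism $\phi$ fixing $t$ such that, for $i=1,2,3$,*
$$|\phi(g_i)|=v_i,\qquad|\phi(g_i^2)|=2v_i,\qquad|\phi(h^{-1}g_ih)|=v_i+2,\qquad|\mathbf v|\le2|\phi(h)|+e.$$

*Proof.* Write $\mathbf v=M\mathbf v'$ as in the definition. Start with $X_i=g_it^{v_i'-1}$ and the empty word $P$, and apply the factors of $M$ from right to left. A permutation permutes the $X_i$, while $E$ acts by
$$(X_1,X_2,X_3,P)\mapsto(X_1,\;X_1X_2,\;X_1X_3,\;X_1P).$$
The following properties hold at every stage:

- all four words are positive, and $X_1,X_2,X_3,t$ is a basis of $\langle g_1,g_2,g_3,t\rangle$;
- $\sum|X_i|-2|P|=|\mathbf v'|$;
- $P$ is a prefix of each $X_iP$.

For the last property, note that $P$ is a prefix of $X_iP$, which in turn is a prefix of $X_iX_1P$.

At the end $|X_i|=v_i$, and $P^{-1}X_iP$ reduces to a positive word of length $v_i$ not involving $h$. Put $\phi(g_i)=X_i$ and $\phi(h)=Ph$. ∎

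We now turn to arithmetic. A *system* consists of finitely many variables and finitely many conditions of two kinds:

- *inequalities* $\ell\le\ell'$ between linear forms;
- *constraints* $[\mathbf v;e]$, where $\mathbf v$ is a triple of linear forms and $e$ is a positive integer multiple of a variable.

All linear forms are homogeneous with integer coefficients. An equation counts as two inequalities.

An *exact solution* assigns positive integers to the variables so that the inequalities hold and $\mathbf v$ is $e$-reducible for each constraint. A positive integer multiple of an exact solution is again an exact solution.

For $\eta>0$, an *$\eta$-solution* assigns nonnegative reals to the variables so that:

- $\ell\le\ell'+\eta$ for each inequality;
- for each constraint, some $(e+\eta)$-balanced vector $\tilde{\mathbf v}>0$ satisfies $|\tilde v_i-v_i|\le\eta$ for all $i$.

**Lemma 2.5.** *Let $D(x,y,\delta)$ be the constraint $[(2x,\;2y+x,\;2y+x+\delta);\,3\delta]$.*

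(i) *Positive integers $x,y,\delta$ with $x\mid y$ form an exact solution.*

(ii) *In an $\eta$-solution with $\eta\le\delta/2$, there is an integer $l\ge0$ with $|y-lx|\le2(l+1)\delta$.*

*Proof.* (i) If $y=lx$, the vector equals $E^l(2x,x,x+\delta)$. The vector $(2x,x,x+\delta)$ is a permutation of $E(x,x,\delta)$. In turn, $(x,x,\delta)$ is a permutation of $E^i(\delta,r,r)$, where $x=i\delta+r$ and $1\le r\le\delta$.

(ii) Write $\tilde{\mathbf v}=(a,b,b+s)$, so that $0\le s\le2\delta$. Write $b=la+r$ with $0\le r<a$. Then $\tilde{\mathbf v}=E^l(a,r,r+s)$, and $(a,r,r+s)$ is a permutation of $E(r,a-r,s)$. With $e=3\delta+\eta$, the balance condition gives
$$a\le2r+s+e\qquad\text{and}\qquad r\le(a-r)+s+e.$$
Hence $|2b-(2l+1)a|=|2r-a|\le6\delta$. Since $a$ and $b$ are within $\eta$ of $2x$ and $2y+x$ respectively,
$$4|y-lx|\le6\delta+(2l+3)\eta\le8(l+1)\delta.\qquad∎$$

**Lemma 2.6.** *There are a system $H(\delta,x,y)$, which has three auxiliary variables and includes the inequality $\delta\le x$, a rational constant $0<c\le1/2$, and an integer $C\ge1$ with the following properties.*

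(i) *Positive integers with $\delta\le x$ and $y\delta^2\le x^3$ extend to an exact solution.*

(ii) *Every $\eta$-solution with $\eta\le c\delta$ satisfies $y\delta^2\le Cx^3$.*

*Proof.* Identify $\mathbb R^3$ with the algebra $\mathbb R[\theta]/(\theta^3-\theta^2-\theta-1)$ by means of the basis $1,\theta,\theta^2$. Then $\mathbb Z^3=\mathbb Z[\theta]$, and $\theta$ is a unit of this ring. Multiplication by $\theta$ is the map $(p,q,r)\mapsto(r,r+p,r+q)$, which belongs to $\mathcal M$.

The polynomial has one real root $\alpha>1$ and two complex roots of modulus $\alpha^{-1/2}$. Evaluation at $\alpha$ and at one complex root gives an isomorphism $\zeta\mapsto(\zeta^+,\zeta^-)$ from the algebra onto $\mathbb R\times\mathbb C$. We note four consequences.

- The number $\zeta^+|\zeta^-|^2$ is unchanged when $\zeta$ is multiplied by $\theta$.
- For $j\ge0$, multiplication by $\theta^{-j}$ has norm at most $C_0\alpha^{j/2}$ in the supremum norm, for a constant $C_0$.
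- If $\zeta\ge0$, then $|\zeta^-|\le|\zeta|\le\zeta^+\le\alpha^2|\zeta|$.
- If $\zeta^+>0$, then $\theta^i\zeta>0$ for large $i$, because $\alpha^{-i}\theta^i\zeta$ tends to a positive Perron eigenvector.

Put $m(\mathbf v)=\min(v_1,\,v_2,\,v_3-v_1-v_2)$, and consider the compact set
$$Z=\{\zeta:\ \zeta^+=1,\ \ \alpha^{-3/2}\le|\zeta^-|\le1\}.$$
Every $\zeta\in Z$ is invertible. So $\{\beta:m(\beta\zeta)>0\}$ is a nonempty open cone and contains an integer vector. Such a vector $\beta$ has $\beta^+>0$, since $\beta\zeta>0$. By compactness there are $\rho>0$ and a finite set $B\subset\mathbb Z[\theta]$, with $\beta^+>0$ for all $\beta\in B$, such that
$$\max_{\beta\in B}m(\beta\zeta)\ge\rho\qquad\text{for all }\zeta\in Z.\tag{2.3}$$

The auxiliary variables of $H$ are the coordinates of a vector $\xi$. The system consists of
$$\delta\le x,\qquad y\le|\xi|,\qquad[\beta\xi;\,Kx],\qquad[\beta(\xi+\delta);\,Kx]\qquad(\beta\in B).$$
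Here $\xi+\delta$ is the sum in the algebra, and $K$ is an integer chosen below.

(i) Fix a power $\gamma$ of $\theta$ such that $\gamma>0$ and $\gamma\beta>0$ for all $\beta\in B$. Let $j\ge0$ be least with $\alpha^jx\ge y$. The hypotheses give $\alpha^{j/2}\delta\le\alpha^{1/2}x$. Hence the coordinates of $\delta\theta^{-j}\beta$, for $\beta\in B$, are at most $C_1x$ in absolute value, for a constant $C_1$.

Fix an integer $L>\max(C_1,\alpha^2)$ and put $\xi=Lx\theta^j\gamma$. Then $\xi>0$ and $|\xi|\ge\alpha^{-2}\xi^+\ge y$. Moreover,
$$\theta^{-j}\beta\xi=Lx\gamma\beta\qquad\text{and}\qquad\theta^{-j}\beta(\xi+\delta)=Lx\gamma\beta+\delta\theta^{-j}\beta$$
are positive integer vectors. Their coordinate sums are at most $Kx$ for a suitable constant $K$. Thus all the constraints hold.

(ii) Choose a rational $c>0$ with $c\le\min(1/2,\rho/(8C_0))$. Note that $\delta>0$, since $\eta>0$. One of $\xi$ and $\xi+\delta$, call it $\zeta_0$, satisfies $|\zeta_0^-|\ge\delta/2$. As $\zeta_0\ge0$, we have $\zeta_0^+\ge|\zeta_0^-|\ge\eta$, and so $y\le\zeta_0^++\eta\le2\zeta_0^+$.

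Multiplication by $\theta^{-1}$ multiplies the ratio $|\zeta^-|/\zeta^+$ by $\alpha^{3/2}$. Hence there is $j\ge0$ such that $\zeta=\theta^{-j}\zeta_0$ satisfies $\zeta/\zeta^+\in Z$. Then
$$(\zeta^+)^3\ge\zeta^+|\zeta^-|^2=\zeta_0^+|\zeta_0^-|^2\ge\frac{y\delta^2}{8},\qquad\alpha^{j/2}=\frac{|\zeta^-|}{|\zeta_0^-|}\le\frac{2\zeta^+}{\delta}.\tag{2.4}$$

By (2.3), some $\beta\in B$ has $m(\beta\zeta)\ge\rho\zeta^+$. Let $\tilde{\mathbf v}$ be the balanced vector provided by the constraint $[\beta\zeta_0;Kx]$. By (2.4), each coordinate of $\theta^{-j}\tilde{\mathbf v}$ differs from that of $\beta\zeta$ by at most
$$C_0\alpha^{j/2}\eta\le2C_0c\,\zeta^+\le\rho\zeta^+/4.$$
So $\theta^{-j}\tilde{\mathbf v}$ is positive, and its third coordinate exceeds the sum of the other two by at least $\rho\zeta^+/4$. The balance condition gives $\rho\zeta^+/4\le Kx+\eta$.

Finally, $2\eta\le\delta\le x+\eta$ gives $\eta\le x$. Therefore $\zeta^+\le4(K+1)x/\rho$, and (2.4) completes the proof. ∎

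Fix a recursively enumerable set $\mathcal E$ of positive integers that is not recursive. We use Matiyasevich's theorem [10]: there is an integer polynomial $P$ such that $m\in\mathcal E$ if and only if $P(m,a_2,\dots,a_r)=0$ has a solution in positive integers.

**Lemma 2.7.** *There are a rational $c_0>0$ and systems $\mathcal S_m$, $m\ge1$, with a distinguished variable $\delta$, which differ only in one equation $a_1=m\nu$ and have the following properties.*

(i) *If $m\in\mathcal E$, then $\mathcal S_m$ has an exact solution.*

(ii) *If $\mathcal S_m$ has an $\eta$-solution with $\eta\le c_0\delta$, then $m\in\mathcal E$.*

*Proof.* We first rewrite the Diophantine equation. Introduce unknowns for sums and products, and use $2ab+a^2+b^2=(a+b)^2$. We obtain finitely many linear equations and equations $\bar b=\bar a^2$ in positive integer unknowns. They are solvable with $\bar a_1=m$ exactly when $m\in\mathcal E$.

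With $C$ as in Lemma 2.6, put $J=96C$. The equation $\bar b=\bar a^2$ is equivalent to
$$\bar b\le16C\bar a^3\qquad\text{and}\qquad\bar a+j\ \big|\ \bar b+j\bar a\quad(J\le j\le J+3).\tag{2.5}$$
Indeed, the divisibilities say that four consecutive integers $\bar a+j$ divide $\bar b-\bar a^2$. Their least common multiple is at least one sixth of their product, so it exceeds $16C\bar a^3$.

Replace each squaring equation by (2.5), and introduce unknowns for $\bar a+j$ and $\bar b+j\bar a$. The resulting integer problem consists of linear equations, divisibilities $\bar a\mid\bar b$, and growth conditions $\bar b\le16C\bar a^3$. Every solution satisfies its growth conditions in the stronger form $\bar b\le\bar a^3$.

Let $\Lambda_0\ge1$ bound the sum of the absolute values of the coefficients in each linear equation, apart from $\bar a_1=m$. Choose an integer $R\ge2$ so large that
$$\kappa:=C^{5/4}(R-1)^{-1/4}\le\frac1{50\Lambda_0}.$$

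The system $\mathcal S_m$ has a variable $a$ for each unknown $\bar a$, and four further variables $\delta,\delta_1,\nu,Y$. The variable $\nu$ plays the role of the integer $1$. The conditions are as follows, with new auxiliary variables for each copy of $H$.

1. $R\nu\le Y$, $\ H(\delta_1,\nu,Y)$ and $H(\delta,\delta_1,Y)$.
2. $\nu\le a\le Y$ and $D(\nu,a,\delta)$, for each unknown $\bar a$.
3. The linear equations, made homogeneous by means of $\nu$, and $a_1=m\nu$.
4. $D(a,b,\delta)$, for each divisibility $\bar a\mid\bar b$.
5. $H(\nu,a,b)$, for each growth condition $\bar b\le16C\bar a^3$.

(i) Given a solution of the integer problem, choose an integer $N\ge R$ larger than all the $\bar a$. Put
$$\delta=1,\qquad\delta_1=N,\qquad\nu=N^2,\qquad Y=N^3,\qquad a=\bar a\nu.$$
Lemmas 2.5(i) and 2.6(i) extend these values to an exact solution.

(ii) Put $c_0=c/4$. The inequalities $\delta\le\delta_1+\eta$ and $\delta_1\le\nu+\eta$ give $\delta\le2\delta_1\le4\nu$. Hence $\eta\le c\min(\delta,\delta_1,\nu)$, and Lemmas 2.5(ii) and 2.6(ii) apply to every copy of $D$ and $H$.

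Put $Q=Y/\nu$, so that $Q\ge R-1\geq 1$. Condition 1 gives $Y\delta_1^2\le C\nu^3$ and $Y\delta^2\le C\delta_1^3$. Eliminating $\delta_1$, we find $\delta\le C^{5/4}Q^{-5/4}\nu$. Therefore
$$\eta\le\delta\le Q\delta\le\kappa\nu\le\nu/50.\tag{2.6}$$

By condition 2, each $a$ lies in $[\nu/2,\,2Q\nu]$, and there is an integer $\bar a\ge0$ with
$$|a-\bar a\nu|\le2(\bar a+1)\delta.\tag{2.7}$$
By (2.6) this forces $\bar a\le3Q$, whence
$$|a-\bar a\nu|\le8Q\delta\le8\kappa\nu<\nu/4.\tag{2.8}$$
In particular $\bar a\ge1$. We check that these integers solve the integer problem.

*Linear equations.* By condition 3 and (2.8), each linear equation, including $\bar a_1=m$, holds up to an error of at most $8\kappa\Lambda_0+\kappa<1$. So it holds exactly.

*Divisibilities.* Condition 4 gives an integer $l\ge0$ with $|b-la|\le2(l+1)\delta$. Then $l(a-2\delta)\le b+2\delta\le3Q\nu$, while $a-2\delta\ge\bar a\nu/2$. Hence $l\bar a\le6Q$. By (2.7) and (2.8),
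$$|\bar b-l\bar a|\,\nu\le8Q\delta+2(l+1)\delta+2l(\bar a+1)\delta\le46Q\delta<\nu.$$
Thus $\bar b=l\bar a$.

*Growth conditions.* Condition 5 gives $b\nu^2\le Ca^3$. Since $b\ge\bar b\nu/2$ and $a\le2\bar a\nu$, we get $\bar b\le16C\bar a^3$.

Hence $m\in\mathcal E$. ∎

## 3. Proof of Theorems 1.2 and 1.3

Both theorems follow from the next statement.

**(∗)** *There are integers $n_0,k$ and an algorithm which, given $m\ge1$, produces a nonempty set $U\subset F_{n_0}$ with fewer than $k$ elements, and elements $v,v'\in F_{n_0}$, with the following properties.*

(a) *If $m\in\mathcal E$, then some automorphism $\phi$ satisfies*
$$\|\phi(u)\|=\|\phi(v)\|=\|\phi(v')\|-1\qquad\text{for all }u\in U.$$

(b) *If $m\notin\mathcal E$, then every free action of $F_{n_0}$ on an $\mathbb R$-tree $T$ satisfies*
$$\max_{u\in U}\|u\|_T>\max(\|v\|_T,\|v'\|_T).$$

Indeed, $w\mapsto\|\phi(w)\|$ is the translation length function of the Cayley tree with the action twisted by $\phi$, and this tree is a point of Outer space. So by (∗):

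- $U$ and $U\cup\{v'\}$ are translation equivalent if and only if $m\notin\mathcal E$;
- the lengths of the elements of $U\cup\{v\}$ can be made equal if and only if $m\in\mathcal E$.

These conclusions hold whether we range over automorphisms, over Outer space, or over all free actions on $\mathbb R$-trees. They persist in $F_n$ for $n\ge n_0$, since automorphisms of the free factor $F_{n_0}$ extend and free actions restrict.

We now construct $U$, $v$ and $v'$. Start with the following free generators:

- a padding letter $t$ and three *markers* $z_1,z_2,z_3$;
- a letter $x_a$ for each variable $a$ of $\mathcal S_m$;
- four letters $g_1,g_2,g_3,h$ for each constraint of $\mathcal S_m$, different for different constraints.

A *rule* is a formal inequality $\sum_{g\in L}|g|\le\sum_{g\in R}|g|$, where $L$ and $R$ are finite lists of group elements, called its *terms*. We allow variables of $\mathcal S_m$ to appear in a rule, with the following convention. Move summands across the inequality until all coefficients are positive. Then replace each summand $la$, where $l$ is a coefficient and $a$ a variable, by $|x_a^l|$.

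With a positive integer $N$ to be chosen later, the rules are as follows.

- **(R1)** $|x_a|+|x_a|\le|x_a^2|$, for each variable $a$.
- **(R2)** The inequalities of $\mathcal S_m$.
- **(R3)** For each constraint $[\mathbf v;e]$, with its own letters $g_1,g_2,g_3,h$, and for $i=1,2,3$:
$$|g_i|\le v_i,\qquad v_i\le|g_i|,\qquad|g_i|+|g_i|\le|g_i^2|,\qquad|h^{-1}g_ih|\le|g_i|+|z_1^2|,$$
$$|g_1|+|g_2|+|g_3|\le|h|+|h|+e.$$
- **(R4)** $|(z_iz_j)^N|\le|x_\delta|$, for $1\le i,j\le3$.

Number the rules, and let $L_j,R_j$ be the lists of the $j$th rule. For each $j$, introduce one more free generator $f_j$. Append $f_j$ to $L_j$ and $z_1$ to $R_j$. Then append copies of the identity element to the shorter list until the two lists have the same number of terms. Call the results $L_j'$ and $R_j'$. The group $F_{n_0}$ is the free group on all the letters introduced so far.

Let $R^*=(r_1,\dots,r_M)$ be the concatenation of all the lists $R_j'$. Let $L_j^*$ be obtained from $R^*$ by replacing the block $R_j'$ with $L_j'$. Define
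$$v=r_1z_1r_2z_1\cdots r_Mz_1,\qquad v'=vz_1.$$
Let $U$ consist of all products
$$b_1s_1b_2s_2\cdots b_Ms_M,$$
where $(b_1,\dots,b_M)$ is one of the lists $L_j^*$ and each $s_i$ is a marker.

The integers $m$ and $N$ affect only exponents within terms. Hence $n_0$, $M$ and the number of rules are independent of $m$ and $N$, and so is a bound for the cardinality of $U$.

Let $\Lambda$ be an integer bounding the sum of the absolute values of the coefficients in each inequality of $\mathcal S_m$, and in each linear form occurring in a constraint. Choose an integer
$$N\ge20M\left(1+\frac{\Lambda+9}{c_0}\right).\tag{3.1}$$
All of this can be computed from $m$.

**Claim 1.** *Property* (a) *holds.*

*Proof of Claim 1.* Let $m\in\mathcal E$. By Lemma 2.7(i), $\mathcal S_m$ has an exact solution. After multiplying it by $2N$, we may assume that $\delta\ge2N$.

Let $\phi$ fix $t$ and the markers, and put $\phi(x_a)=x_at^{a-1}$. On the four letters belonging to each constraint, define $\phi$ by Lemma 2.4. Then $|\phi(x_a^l)|=la$, and every rule holds when $|g|$ is read as $|\phi(g)|$.

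Let $d_j\ge0$ be the right side minus the left side of the $j$th rule, and put $\phi(f_j)=f_jt^{d_j}$. The map $\phi$ is an automorphism, because its pieces involve disjoint sets of letters apart from the fixed letter $t$. By the choice of $d_j$,
$$\sum_{g\in L_j'}|\phi(g)|=\sum_{g\in R_j'}|\phi(g)|\qquad\text{for all }j.$$

The image of each term either contains no marker or is a positive word in the markers. So there is no cancellation, even cyclically, in a product $\phi(b_1)s_1\cdots\phi(b_M)s_M$. Consequently, for all $u\in U$,
$$\|\phi(u)\|=M+\sum_{i=1}^M|\phi(r_i)|=\|\phi(v)\|=\|\phi(v')\|-1.\qquad∎$$

**Claim 2.** *Property* (b) *holds.*

*Proof of Claim 2.* Suppose that a free action on an $\mathbb R$-tree $T$ satisfies
$$\|u\|_T\le\max(\|v\|_T,\|v'\|_T)\qquad\text{for all }u\in U.$$
We must show that $m\in\mathcal E$.

Take $\varepsilon>0$ and $o$ as in Lemma 2.2, applied to the markers. That lemma and the triangle inequality give, for each $j$,
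$$\sum_{g\in L_j^*}|g|_o-17M\varepsilon\le\max_{u\in U}\|u\|_T\le\sum_{g\in R^*}|g|_o+(M+1)\varepsilon.$$
Cancel the common terms, discard $|f_j|_o$, and use $|z_1|_o\le\varepsilon$. It follows that every rule, with $|g|$ read as $|g|_o$, holds up to an additive error
$$\sigma=20M\varepsilon.$$

Give each variable $a$ the value $|x_a|_o$, and put $\eta=(\Lambda+9)\sigma$. We show that these values form an $\eta$-solution of $\mathcal S_m$.

By (R1) and (T1), $2d(o,A_{x_a})=2|x_a|_o-|x_a^2|_o\le\sigma$. Hence
$$0\le la-|x_a^l|_o\le l\sigma\qquad\text{for all }l\ge1.$$
By (R2), the inequalities of $\mathcal S_m$ therefore hold up to $(\Lambda+1)\sigma\le\eta$.

Now consider a constraint $[\mathbf v;e]$, and put $\tilde v_i=\|g_i\|_T>0$. As above, (R3) gives $2d(o,A_{g_i})\le\sigma$. Thus
$$|g_i|_o-\sigma\le\tilde v_i\le|g_i|_o,\qquad|\tilde v_i-v_i|\le(\Lambda+2)\sigma\le\eta.$$
By (T1) and (R3) again,
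$$2d(ho,A_{g_i})=|h^{-1}g_ih|_o-\tilde v_i\le2\varepsilon+2\sigma\le4\sigma.$$
So both $o$ and $ho$ are within $2\sigma$ of each of the three axes. The last rule of (R3) gives
$$|\tilde{\mathbf v}|\le2|h|_o+e+\sigma\le2(|h|_o-4\sigma)+e+\eta.$$
If $|h|_o\le4\sigma$, then $|\tilde{\mathbf v}|\le e+\eta$. Otherwise, by (T4), the three axes share a segment of length $|h|_o-4\sigma$. In either case $\tilde{\mathbf v}$ is $(e+\eta)$-balanced by Lemma 2.3. We therefore have an $\eta$-solution.

Finally, choose $i,j$ with $\|z_iz_j\|_T=\varepsilon$. By (R4),
$$N\varepsilon\le|(z_iz_j)^N|_o\le\delta+\sigma.$$
By (3.1), this gives $\delta\ge(N-20M)\varepsilon\ge\eta/c_0$. Lemma 2.7(ii) now yields $m\in\mathcal E$. ∎

This proves (∗), and with it Theorems 1.2 and 1.3. ∎

## 4. Proof of Theorem 1.4

Let $F_2=\langle x,y\rangle$, and let $\iota$ be the automorphism inverting $y$. Let $\Psi$ be the monoid generated by the two automorphisms $x\mapsto xy$ and $y\mapsto yx$, each fixing the other letter.

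By [8, Lemma 2.3], every automorphism of $F_2$ agrees on conjugacy classes with $\pi\psi$ or $\pi\iota\psi\iota$, where $\psi\in\Psi$ and $\pi$ permutes $\{x^{\pm1},y^{\pm1}\}$. Both $\pi$ and $\iota$ preserve cyclic length. So it suffices to solve the problem for $\psi\in\Psi$, once for the words $w_i$ and once for the words $\iota(w_i)$.

Put $X=\psi(x)$, $Y=\psi(y)$, $p=|X|$ and $q=|Y|$. The pairs $(X,Y)$ arise from $(x,y)$ by the moves $(X,Y)\mapsto(XY,Y)$ and $(X,Y)\mapsto(X,YX)$. By the Euclidean algorithm, $(p,q)$ runs through all pairs of coprime positive integers.

There is a positive word $P$ of length $p+q-2$ that is a suffix of both $PX$ and $PY$. Indeed, start with the empty word, and replace $P$ by $PY$ or $PX$ under the first or second move respectively. Hence, in the Cayley tree $T$, the axes $A_X$ and $A_Y$ both contain the segment $I=[P^{-1},1]$.

**Claim 1.** *The tree $T$ is obtained from disjoint copies of the lines $gA_X$, $g\in F_2/\langle X\rangle$, and $gA_Y$, $g\in F_2/\langle Y\rangle$, by gluing $gA_X$ to $gA_Y$ along $gI$ for each $g\in F_2$.*

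*Proof of Claim 1.* The gluings follow the pattern of the Bass–Serre tree of $\langle X\rangle*\langle Y\rangle$. So the glued space $T'$ is a tree. It maps equivariantly to $T$, sending edges to edges, and therefore the action on $T'$ is free.

Form a graph whose vertices are the edges of the disjoint lines, with one link for each pair of edges glued together. Each component embeds in the Bass–Serre tree and corresponds to an edge of $T'$. Hence each component is a tree with trivial stabilizer. The quotient by $F_2$ is then a forest with $p+q$ vertices and $p+q-2$ links, so it has two components.

Thus $T'/F_2$ is a graph of rank two with two edges. Its map to the rose $T/F_2$ sends edges to edges and is an isomorphism on fundamental groups. It is therefore an isomorphism of graphs. ∎

**Claim 2.** *Given $w\in F_2$, one can construct a Presburger formula defining $\|\psi(w)\|$ in terms of $p$ and $q$.*

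*Proof of Claim 2.* The total exponent sum extends to a height function $h:T\to\mathbb R$, which is isometric on each of the lines in Claim 1. Write $\psi(w)=s_1\cdots s_l$, where the $s_i$ are alternately nontrivial powers of $X$ and of $Y$, and put $g_i=s_1\cdots s_i$. Each $h(g_i)$ is a linear form in $p,q$ that depends only on $w$.

Let $o_0=1$, and let $o_i$ be the point of $g_iI$ nearest to $o_{i-1}$. By Claim 1, the union of the lines beyond the gluing along $g_iI$ meets the union of the other lines exactly in $g_iI$. By induction, $o_i$ is the point of the former union nearest to $1$. Hence the geodesic from $1$ to $g_l$ passes through $o_1,\dots,o_l$ in order.

The points $o_{i-1}$ and $o_i$ lie on a common line, which contains $g_iI$. So $h(o_i)$ is the point of the interval $[\,h(g_i)-(p+q-2),\ h(g_i)\,]$ nearest to $h(o_{i-1})$, and
$$|\psi(w)|=\sum_{i=1}^l|h(o_i)-h(o_{i-1})|+|h(g_l)-h(o_l)|.$$
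This defines $|\psi(w)|$ in Presburger arithmetic. Now use $\|\psi(w)\|=|\psi(w^2)|-|\psi(w)|$. ∎

By Claim 2, it remains to decide whether a given Presburger subset of $\mathbb N^2$ contains a pair of coprime positive integers. By quantifier elimination, such a set has an existential definition in terms of addition. Coprimality is expressed by $\exists z\,(p\mid z\ \text{and}\ q\mid z+1)$. The existential theory of the natural numbers with addition and divisibility is decidable, by the theorem of Bel'tyukov and Lipshitz [9]. This proves Theorem 1.4. ∎
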